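\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ph}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\po}{{\partial\Omega}}
\newcommand{\ro}{{\partial^*\Omega}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\bn}{{\bar n}}
\newcommand{\ex}{\mathbf{e}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Surface Energy of a Deformed Lattice in a General Region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pair potential, surface energy, lattice point problem, sets of finite perimeter}

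\begin{document}

\begin{abstract}
We determine, up to $o(r^{d-1})$, the pair potential energy of the lattice points in a dilated region $r\Om\subset\RR^d$ under a prescribed deformation. Rosakis obtained such a formula for integer $r$ and affine deformations of certain convex regions. Ours holds in every dimension, for real $r$, and for $C^{1,\alpha}$ deformations with $\alpha>1/2$. The surface energy density is explicit. The formula is valid uniformly in the position of the lattice for all convex bodies and all piecewise analytic regions, and in the mean for every bounded set of finite perimeter. For Lipschitz regions it holds away from explicit resonances, at which it can fail even when the boundary is $C^\infty$. The exponent $1/2$ and the decay required of the potential are sharp.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the term of surface order in the energy of a large deformed crystal, and the class of regions for which this term can be computed.

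Let $L=\ZZ^d$, $d\ge2$, and let $\Om\subset\RR^d$ be bounded. Given a dilation factor $r\ge1$ and a translation $z\in\RR^d$, the atoms are the points of $\Lambda=r\Om\cap(z+L)$. They follow the rescaled deformation $y_r=ry(\cdot/r)$ and interact through a pair potential $\ph$, so their energy is
\be\label{energy}
E(r,z)=\frac12\sum_{a\in\Lambda}\ \sum_{a'\in\Lambda\setminus\{a\}}\ph(|y_r(a')-y_r(a)|).
\ee
The Cauchy--Born stored energy and the broken bond density are
\be\label{densities}
W(F)=\frac12\sum_{w\in L\setminus\{0\}}\ph(|Fw|),\qquad
\gamma_\circ(F,n)=-\frac14\sum_{w\in L\setminus\{0\}}|w\cdot n|\,\ph(|Fw|).
\ee
A unit vector $n$ is \emph{rational} if it is a positive multiple of a primitive vector $\bn\in L$, called its \emph{Miller normal}. Writing $\{t\}$ for the fractional part of $t$, we put
\be\label{sigma}
\sigma(n,u)=\frac{1}{|\bn|}\Bigl(\frac12-\{\bn\cdot u\}\Bigr)\ \text{ if $n$ is rational},\qquad \sigma(n,u)=0\ \text{ otherwise}.
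\ee
We study the remainder $\Rem$ in the expansion
\be\label{main}
\begin{split}
E(r,z)={}&r^d\int_\Om W(\nabla y)\,dx\\
&+r^{d-1}\int_\ro\bigl[\gamma_\circ(\nabla y,n)+\sigma(n,rx-z)W(\nabla y)\bigr]ds+r^{d-1}\Rem(r,z),
\end{split}
\ee
where $\ro$ is the reduced boundary and $n$ the outward normal.

Our main results are Propositions \ref{thm} and \ref{cor}. They apply to affine deformations when $\sum|w||\ph(|Fw|)|<\infty$, and to $C^{1,\alpha}$ deformations, $\alpha>1/2$, under a corresponding condition on $\ph$ and its first two derivatives. As $r\to\infty$ through the reals:
\begin{itemize}
\item For \emph{every bounded set of finite perimeter}, $\Rem(r,\cdot)\to0$ in $L^1$ of the unit cell.
\item For \emph{every Lipschitz region}, $|\Rem(r,z)|$ is at most $o(1)$ plus a constant times the area of a resonant set. This set consists of the boundary points that have a rational normal, do not lie inside a flat piece of boundary, and whose tangent plane nearly coincides with a lattice plane after dilation.
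\item For \emph{every convex body and every piecewise analytic region}, $\Rem(r,z)\to0$ uniformly in $z$.
\end{itemize}
The natural stronger statement, that $\Rem\to0$ for all Lipschitz regions, is false. Proposition \ref{smooth} gives a counterexample with $C^\infty$ boundary, no deformation, and nearest neighbour interactions.

Blanc, Le Bris and Lions \cite{BLL} expanded the energy for smooth deformations along sequences for which $\#\Lambda=|r\Om|$, assuming that such a sequence exists. Their surface term is not explicit. Mora-Corral \cite{Mora} showed in one dimension how the expansion depends on the sequence. The closest earlier work is that of Rosakis \cite{R1}, who reduced the energy to lattice point problems by counting bonds. His Proposition 4.3 concerns $d=2$, affine $y$, integer $r$, $z=0$ and $|\ph(t)|\le Ct^{-2-p}$ with $p>3$. The region is convex, and is bounded by segments and positively curved $C^2$ arcs that meet at lattice points. His density is $\gamma_\circ+W/(2|\bn|)$ at rational normals and $\gamma_\circ$ at the others. This is a special case of \eqref{main}, since $\bn\cdot rx\in\ZZ$ on his segments. In \cite{R2} he treated convex lattice polyhedra in $\RR^3$, again for affine $y$ and integer $r$. He also showed there that the \emph{average} of $E$ over $z$ has surface density $\gamma_\circ$, for $C^2$ deformations, potentials of finite range, and regions diffeomorphic to a ball or a polyhedron. Formula \eqref{main} describes the energy before averaging. Broken bond energies have also been studied by $\Gamma$-convergence, as in \cite{CGL}, but there the approximating set of atoms may be chosen freely.

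The sawtooth \eqref{sigma} is familiar from lattice point counting. Diaz, Le and Robins \cite{DLR} found it in the codimension one coefficient of the solid angle sum of a real polytope. Betke and B\"or\"oczky \cite{BB} bounded the lattice point remainder of a convex body by $r^{d-1}$ times half its lattice surface area, up to $o(r^{d-1})$. This is the bound that $|\sigma|\le1/(2|\bn|)$ gives. Expanding the lattice point count in a Fourier series in $z$ is an idea of Kendall \cite{Ken}.

The paper is arranged as follows. In Section \ref{sec2} the energy is reduced to weighted counts of atoms and of broken bonds. Section \ref{sec3} treats affine deformations of arbitrary convex bodies. There the energy equals $W(F)\#\Lambda$ plus the surface term, with the optimal error $O(r^{d-2})$. This also recovers the error term of \cite{R1} under a weaker decay condition. In Section \ref{sec4} we prove the main results, first in the mean over $z$ and then for each $z$, by estimating how the counts change under a small translation. In Section \ref{sec5} we extend the fixed mass formula of \cite[Proposition 5.1]{R1}, and characterize the regions for which the sawtooth term may be dropped. Section \ref{sec6} contains the counterexamples, and treats affine deformations for every summable potential.

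The atoms always follow the prescribed deformation. We do not consider surface relaxation, for which see Theil \cite{Theil}.

\section{Reduction to Counting Atoms and Bonds}\label{sec2}

Let $Q=[-\frac12,\frac12)^d$ and $\ex(t)=e^{2\pi it}$. We write $B(x,t)$ for a closed ball, $A_t$ for the closed $t$-neighbourhood of a set $A$, and $\HH$ for $(d-1)$-dimensional Hausdorff measure. Sums over $w$ run through $L\setminus\{0\}$, and sums over $a$ through $z+L$. All functions of $z$ below are $L$-periodic. Constants $C_d$ depend on $d$ alone.

Throughout, $\Om$ is a bounded Borel set of finite perimeter $P=\HH(\ro)$. We use the standard theory of such sets \cite[Chapter 3]{AFP}, including the inequality
\be\label{bv}
\int|1_\Om(x+h)-1_\Om(x)|\,dx\le\int_\ro|h\cdot n|\,ds.
\ee
Unless stated otherwise, one of the following hypotheses is assumed.
\begin{itemize}
\item[(H1)] $y(x)=Fx$ with $F$ invertible, and $\sum_w|w||\ph(|Fw|)|<\infty$.
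\item[(H2)] $y\in C^1_c(\RR^d;\RR^d)$ satisfies $|y(x)-y(x')|\ge c|x-x'|$ on a neighbourhood of $\overline\Om$, with $c>0$, and
\be\label{osc}
\int\osc\bigl(\nabla y;B(x,t)\bigr)^2dx=o(t)\quad\text{as }t\to0.
\ee
The potential is in $C^2(0,\infty)$, and $|\ph|+t|\ph'|+t^2|\ph''|\le\ph^*(t)$ for a nonincreasing $\ph^*$ with $\int_1^\infty t^d\ph^*(t)\,dt<\infty$.
\end{itemize}
Compact support is arranged by a cutoff away from $\overline\Om$. Condition \eqref{osc} holds if $y\in C^{1,\alpha}$ with $\alpha>1/2$.

Under (H1) let $g_w$ be the constant $\frac12\ph(|Fw|)$, and let $M_w=|g_w|$. Under (H2) choose a smooth $\vartheta$ equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$, and set
\[
\phi_w(\xi)=\tfrac12\vartheta\bigl(|\xi|/(c|w|)\bigr)\ph(|\xi|),\qquad g_w(x)=\phi_w(\nabla y(x)w).
\]
Then $|\nabla^j\phi_w|\le M_w|w|^{-j}$ for $j=0,1,2$, with $M_w=C\ph^*(c|w|/2)$. In both cases $g_w$ is continuous, $|g_w|\le M_w$, and $\sum_w|w|M_w<\infty$. Near $\overline\Om$,
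\[
g_0:=\sum_wg_w=W(\nabla y),\qquad -\frac12\sum_w|w\cdot n|g_w=\gamma_\circ(\nabla y,n).
\]

Let $\chi$ and $X$ be the indicator functions of $r\Om$ and of $\Lambda+Q$. Let $N=\#\Lambda$, so that $N\le Cr^d$. The number of broken nearest neighbour bonds is
\[
J=\sum_{i=1}^d\sum_a|\chi(a+e_i)-\chi(a)|.
\]
Translating in one coordinate at a time gives
\be\label{trans}
\int|X(x+h)-X(x)|\,dx\le|h|J,\qquad\text{hence}\qquad\sum_a|\chi(a+w)-\chi(a)|\le|w|J.
\ee

\begin{lemma}\label{reduce}
There is $\delta(r)$, independent of $z$ and tending to $0$ as $r\to\infty$, such that
\[
\Bigl|E-\int X(x)g_0(x/r)\,dx+\frac12\sum_w\sum_a|\chi(a+w)-\chi(a)|\,g_w(a/r)\Bigr|\le\delta(r)(r^{d-1}+J).
\]
\end{lemma}

\begin{proof}
Under (H1) the left side vanishes, because
\be\label{pq}
pq=\tfrac12(p+q)-\tfrac12|p-q|\qquad\text{for }p,q\in\{0,1\}.
\ee
Assume (H2) and fix $w$. Put $\beta(a)=\chi(a)\chi(a+w)$ and $Dv(a)=v(a+w)-v(a)$. The contribution of $w$ to the energy is $E_w=\sum_a\beta(a)\phi_w(Dy_r(a))$. Let
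\[
\omega_a=\osc\bigl(\nabla y_r;B(a,(1+\sqrt d)|w|)\bigr),\qquad t_w=(1+2\sqrt d)|w|/r,
\]
\[
\omega(t)=\sup_x\osc(\nabla y;B(x,t)),\qquad \eta(t)=\int_{\Om_{\sqrt d}}\osc(\nabla y;B(x,t))^2dx.
\]
Then $\omega_a\le\omega(t_w)$ and $\sum_{a\in\Lambda}\omega_a^2\le r^d\eta(t_w)$. We write $\approx$ for equality up to an error of at most
\be\label{err}
C_dM_w|w|\bigl(r^{d-1}\eta(t_w)/t_w+J\,\omega(t_w)\bigr).
\ee

We first smooth the deformation. Let $\bar y(x)=\int_Qy_r(x+s)\,ds$ and $u=y_r-\bar y$. Since $\int_Qs\,ds=0$, both $|u(a)|$ and $|u(a+w)|$ are at most $C_d\omega_a$. With $\tau(a)=\nabla\phi_w(D\bar y(a))$, Taylor's formula gives
\[
E_w\approx\sum_a\beta(a)\phi_w(D\bar y(a))+\sum_a\beta(a)\tau(a)\cdot Du(a).
\]
Summation by parts turns the last sum into
\[
-\sum_a\beta(a)[\tau(a)-\tau(a-w)]\cdot u(a)-\sum_a[\beta(a)-\beta(a-w)]\,\tau(a-w)\cdot u(a).
\]
We have
\be\label{mean}
D\bar y(a)=\int_0^1\!\!\int_Q\nabla y_r(a+s+tw)\,w\,ds\,dt,
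\ee
so $|\tau(a)-\tau(a-w)|\le M_w\omega_a/|w|$. Also $|\tau|\le M_w/|w|$, and $\sum_a|\beta(a)-\beta(a-w)|\le2|w|J$ by \eqref{trans}. Both sums are therefore $\approx0$.

Next put $G=g_w(\cdot/r)$. Expand $\phi_w$ about the mean value \eqref{mean} and average over $(s,t)$. The linear term cancels, which leaves
\[
\phi_w(D\bar y(a))=\int_0^1\!\!\int_QG(a+s+tw)\,ds\,dt+O(M_w\omega_a^2).
\]
Consequently
\[
E_w\approx\int_0^1\!\!\int X(x)X(x+w)G(x+tw)\,dx\,dt.
\]
Apply \eqref{pq} to $X(x)X(x+w)$. After changes of variable, the term $\frac12(p+q)$ contributes
\begin{multline*}
\frac12\int_0^1\!\!\int X(x)[G(x+tw)+G(x-tw)]\,dx\,dt\\
=\int XG\,dx-\frac12\int_0^1\!\!\int[X(x+tw)-X(x)][G(x+tw)-G(x)]\,dx\,dt.
\end{multline*}
The last integral is $\approx0$, by \eqref{trans} and $|G(x+tw)-G(x)|\le M_w\omega(t_w)$. In the term $-\frac12|p-q|$ we may likewise replace $G(x+tw)$ by $G(a)$ for $x\in a+Q$. Thus
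\[
E_w\approx\int XG\,dx-\frac12\sum_a|\chi(a+w)-\chi(a)|G(a).
\]
The functions $\omega(t)$ and $\eta(t)/t$ are bounded on $(0,\infty)$ and tend to $0$ as $t\to0$. We sum \eqref{err} over $w$ and conclude by dominated convergence.
\end{proof}

\begin{remark}
The cancellation of the linear term is the device behind the commutator estimate of Constantin, E and Titi \cite{CET}. Spreading a bond over the cells that it crosses is related to the bond density lemma of Shapeev \cite{Sha}.
\end{remark}

For bounded continuous $g$ define
\begin{align*}
S_g(r,z)&=\int_\ro g\,\sigma(n,rx-z)\,ds,\\
V_g(r,z)&=r^{1-d}\int(X-\chi)(x)\,g(x/r)\,dx-S_g(r,z),\\
T_{g,w}(r,z)&=r^{1-d}\sum_a|\chi(a+w)-\chi(a)|\,g(a/r)-\int_\ro g\,|w\cdot n|\,ds,
\end{align*}
and let $b(r,z)=r^{1-d}\bigl(J+\int|X-\chi|\,dx\bigr)$. Lemma \ref{reduce} says that
\be\label{split}
\Bigl|\Rem-V_{g_0}+\frac12\sum_wT_{g_w,w}\Bigr|\le\delta(r)(1+b).
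\ee
From \eqref{trans} we obtain
\be\label{apriori}
|V_g|\le\|g\|_\infty(b+P),\qquad |T_{g,w}|\le|w|\,\|g\|_\infty(b+P).
\ee
Integration over $z\in Q$ converts sums over $a$ into integrals over $\RR^d$. In particular $\int_Q\int|X-\chi|\,dx\,dz=\int_Q\int|\chi(x)-\chi(x+s)|\,dx\,ds$, and \eqref{bv} gives
\be\label{bmean}
\int_Qb(r,z)\,dz\le C_dP.
\ee

\section{Surface Energy of Convex Bodies}\label{sec3}

For a convex body the broken bonds can be counted directly, with a rate, and with no assumption on the boundary.

\begin{proposition}\label{convex}
Let $\Om$ be a compact convex set with nonempty interior, and assume {\rm(H1)}. There is $C=C(\Om)$ such that, for all $r\ge1$ and all $z$,
\[
\Bigl|E-W(F)N-r^{d-1}\int_\po\gamma_\circ(F,n)\,ds\Bigr|\le Cr^{d-2}\sum_w|w|\min(|w|,r)\,|\ph(|Fw|)|.
\]
The right side is $O(r^{d-2})$ if $\sum_w|w|^2|\ph(|Fw|)|<\infty$.
\end{proposition}

\begin{proof}
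Let $\nu_w=\#\{a\in\Lambda:a+w\notin\Lambda\}$, so that $E=\frac12\sum_w\ph(|Fw|)(N-\nu_w)$. Translating $\Om$ and changing $z$, we may assume $B(0,\varrho)\subset\Om$ for some $\varrho>0$. Let $K=r\Om$, and let $\pi$ be the orthogonal projection onto $w^\perp$. By Cauchy's projection formula,
\[
|w|\,\HH(\pi K)=\tfrac12r^{d-1}\int_\po|w\cdot n|\,ds.
\]
Split $z+L$ into chains $a+\ZZ w$. By convexity, $\nu_w$ is the number of chains that meet $K$. The cells $a+Q$, one for each chain, tile $\RR^d/\ZZ w$. In this quotient the cylinder over a set $A\subset w^\perp$ has volume $|w|\HH(A)$.

If a chain meets $K$, its cell lies in the cylinder over $(1+\sqrt d/(\varrho r))\pi K$. In the other direction, suppose $\lambda=(|w|+\sqrt d)/(\varrho r)<1$ and the cell of a chain meets the cylinder over $(1-\lambda)\pi K$. Then some point of the chain lies in $(1-\lambda)K+B(0,|w|+\sqrt d)\subset K$. Hence, for every $w$,
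\[
\max(1-\lambda,0)^{d-1}\le\frac{\nu_w}{|w|\HH(\pi K)}\le\Bigl(1+\frac{\sqrt d}{\varrho r}\Bigr)^{d-1}.
\]
It follows that $|\nu_w-|w|\HH(\pi K)|\le Cr^{d-2}|w|\min(|w|,r)$. Multiply by $\frac12|\ph(|Fw|)|$ and sum over $w$.
\end{proof}

\begin{remark}
The order $r^{d-2}$ is optimal: for $\Om=[0,1]^d$, $z=0$ and integer $r$ we have $\nu_{e_i}=(r+1)^{d-1}$. In the plane, if $|\ph(t)|\le Ct^{-2-p}$, the bound is $O(r^{2-p})$ for $1<p<2$ and $O(1)$ for $p>2$. For the regions of \cite[Proposition 4.3]{R1}, $z=0$ and integer $k$, one has $N=k^2|\Om|+kS_1(k,0)+O(k^{2/3})$; see the proof of Proposition 5.1 in \cite{R1}. The energy error $O(k^{2/3})$ obtained there for $p>3$ thus holds for $p\ge4/3$. When $p>2$ and $W(F)\ne0$, improving that error is equivalent to improving the lattice point estimate.
\end{remark}

\section{Surface Energy for General Boundaries}\label{sec4}

We show that $V_g$ and $T_{g,w}$ are small, first in the mean over $z$.

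\begin{lemma}\label{RL}
Let $k\in L\setminus\{0\}$, and let $f\in L^1(\ro)$ vanish where $n$ is parallel to $k$. Then $\int_\ro f\,\ex(rk\cdot x)\,ds\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
If $Z\subset\RR$ is a Borel null set, the coarea formula on the rectifiable set $\ro$ gives
\[
\int_{\ro\cap\{k\cdot x\in Z\}}|k-(k\cdot n)n|\,ds=0.
\]
So the image of $f\,ds$ under $x\mapsto k\cdot x$ is absolutely continuous, and the Riemann--Lebesgue lemma applies.
\end{proof}

\begin{lemma}\label{L1}
For bounded continuous $g$ and each $w$, the functions $V_g(r,\cdot)$ and $T_{g,w}(r,\cdot)$ tend to $0$ in $L^1(Q)$ as $r\to\infty$.
\end{lemma}

\begin{proof}
For large $r$ only the values of $g$ on $\Om_1$ matter. By \eqref{apriori} and \eqref{bmean} we may therefore assume $g\in C_c^\infty$. The midpoint rule on each cell gives
\be\label{U}
V_g=U_g-S_g+O(1/r),\qquad U_g=r^{1-d}\Bigl(\sum_{a\in\Lambda}g(a/r)-r^d\int_\Om g\,dx\Bigr),
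\ee
uniformly in $z$. Both $U_g$ and $S_g$ have mean zero in $z$. Under a translation of $z$ by $h$, each changes by at most $C|h|$ in $L^1(Q)$, with $C$ independent of $r$. For $U_g$ this holds because $g1_\Om\in BV$, and for $S_g$ because $\int_0^1|\{t+t'\}-\{t\}|\,dt\le2|t'|$. The Fej\'er means of $U_g-S_g$ thus approximate it in $L^1(Q)$ uniformly in $r$. It suffices to show that each Fourier coefficient tends to zero.

Let $k\in L\setminus\{0\}$. By the Gauss--Green formula,
\begin{align*}
\int_QU_g\,\ex(-k\cdot z)\,dz&=r\int_\Om g\,\ex(-rk\cdot x)\,dx\\
&=\frac{i}{2\pi|k|^2}\Bigl(\int_\ro(k\cdot n)g\,\ex(-rk\cdot x)\,ds-\int_\Om k\cdot\nabla g\,\ex(-rk\cdot x)\,dx\Bigr).
\end{align*}
On the other hand, the series $\frac12-\{t\}=\sum_{j\ne0}\ex(jt)/(2\pi ij)$ yields
\be\label{Shat}
\int_QS_g\,\ex(-k\cdot z)\,dz=\frac{i}{2\pi|k|^2}\int_{\ro\cap\{n\parallel k\}}(k\cdot n)g\,\ex(-rk\cdot x)\,ds.
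\ee
The difference tends to zero, by Lemma \ref{RL} and the Riemann--Lebesgue lemma. This proves the claim for $V_g$.

For any $\zeta\in C_c^\infty$, summation by parts gives
\be\label{flux}
r^{1-d}\sum_a[\chi(a)-\chi(a+w)]\zeta(a/r)=\int_\Om w\cdot\nabla\zeta\,dx+r^{-1}U_{w\cdot\nabla\zeta}+O(1/r),
\ee
which converges in $L^1(Q)$ to $\int_\ro\zeta\,w\cdot n\,ds$. Given $\delta>0$, choose $\zeta$ with $|\zeta|\le1$ and $\int_\ro(|w\cdot n|-\zeta\,w\cdot n)\,ds<\delta$. The numbers
\[
q(a)=|\chi(a)-\chi(a+w)|-[\chi(a)-\chi(a+w)]\zeta(a/r)
\]
are nonnegative. By \eqref{bv} and \eqref{flux} they satisfy $r^{1-d}\int_Q\sum_aq(a)\,dz\le\delta+o(1)$. Applying \eqref{flux} to $\zeta g$, we find $\limsup\|T_{g,w}\|_{L^1(Q)}\le2\delta\|g\|_\infty$.
\end{proof}

A statement for each $z$ needs some control of the topological boundary, since a null set can be added to $\Om$ so as to change $\Lambda$. We call $\Om$ \emph{regular} if it is compact and
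\be\label{mink}
|(\po)_t|=2tP+o(t)\quad\text{as }t\to0.
\ee
By \cite[3.2.39]{Fed}, a set $K$ that is a finite union of Lipschitz images of compact subsets of $\RR^{d-1}$ satisfies
\be\label{federer}
|K_t|=2t\HH(K)+o(t).
\ee
Hence the closure of any bounded Lipschitz domain is regular, and so is any convex body. \emph{If $\Om$ is regular, then $b$ is bounded.} Indeed, the cells that contribute to $b$ lie within a fixed distance of $r\po$.

Let $\Sigma$ be the set of points of $\ro$ with rational normal. Let $\Sigma_f$ consist of those points of $\Sigma$ near which $\Om$ coincides with a closed half-space, and put $\Sigma_s=\Sigma\setminus\Sigma_f$. For rational $n$ define
\[
\theta(n,u)=\dist(\bn\cdot u,\ZZ)/|\bn|,
\]
the distance from $u$ to the nearest lattice plane with normal $n$. The \emph{resonant area} is
\be\label{rho}
\rho_\e(r,z)=\HH\{x\in\Sigma_s:\theta(n(x),rx-z)\le\e\}.
\ee

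\begin{lemma}\label{near}
Let $\Om$ be regular, $O$ open, $Z\subset O$ compact, and $0<\e<1/4$. As $r\to\infty$, uniformly in $z$,
\begin{multline*}
r^{1-d}\#\{a\in(z+L)\cap rZ:\dist(a,r\po)\le\e\}\\
\le C_d\bigl(\e(1+P)+\HH\{x\in\Sigma\cap O:\theta(n,rx-z)\le5\e\}\bigr)+o(1).
\end{multline*}
\end{lemma}

\begin{proof}
By De Giorgi's structure theorem and Egorov's theorem, there is a set $K\subset\ro$ with the following properties. It is a finite union of compact subsets of $C^1$ hypersurfaces, and $\HH(K)>P-\e^d$. Moreover, for some $t_0>0$,
\be\label{dens}
\HH(\ro\cap B(x,t))\ge t^{d-1}/C_d\qquad(x\in K,\ t<t_0).
\ee
Consider first the points $a$ being counted for which $\dist(a,rK)>3\e$. The balls $B(a,\e)$ are disjoint and lie in $r((\po)_t\setminus K_t)$, where $t=2\e/r$. By \eqref{mink} and \eqref{federer}, this set has volume at most $2tr^d(\e^d+o(1))$. There are thus at most $(C_d\e+o(1))r^{d-1}$ such points.

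For each remaining point and large $r$, the ball $B(a,4\e)$ lies in $rO$. By \eqref{dens} it contains a part of $r\ro$ of area at least $\e^{d-1}/C_d$. Fix a smooth radial $\kappa\ge0$, equal to $1$ on $B(0,4)$ and supported in $B(0,5)$, and put $H(u)=\sum_{v\in L}\kappa((u-v)/\e)$. The number of remaining points is at most
\be\label{Hint}
C_d\,\e^{1-d}r^{d-1}\int_{\ro\cap O}H(rx-z)\,ds.
\ee
The Fourier series $H(u)=\sum_{k\in L}\e^d\hat\kappa(\e k)\ex(k\cdot u)$ converges absolutely. Let $H_n$ be the sum of its terms with $k\in\RR n$. By Lemma \ref{RL}, replacing $H$ by $H_{n(x)}$ changes the integral in \eqref{Hint} by $o(1)$, uniformly in $z$.

For irrational $n$ we have $H_n=\e^d\int\kappa$. For rational $n$, Poisson summation in one variable gives
\[
H_n(u)=\frac{\e^{d-1}}{|\bn|}\sum_{j\in\ZZ}\kappa_1\Bigl(\frac{\bn\cdot u-j}{\e|\bn|}\Bigr),\qquad\kappa_1(t)=\int_{\RR^{d-1}}\kappa(t,x')\,dx'.
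\]
At most $10\e|\bn|+1$ terms are nonzero, and none is if $\theta(n,u)>5\e$. So $H_n(u)\le C_d\e^{d-1}$, and $H_n(u)=0$ when $\theta(n,u)>5\e$. Inserting these bounds in \eqref{Hint} completes the proof.
\end{proof}

\begin{lemma}\label{point}
Let $\Om$ be regular and $g$ bounded and continuous. For each $w$ and each $\e_0>0$,
\[
|V_g|+|T_{g,w}|\le C_d\|g\|_\infty\,\rho_{\e_0}(r,z)+o(1)\quad\text{as $r\to\infty$, uniformly in $z$.}
\]
\end{lemma}

\begin{proof}
Since $b$ is bounded, \eqref{apriori} allows us to assume $g\in C_c^\infty$. For $f\in C_c^\infty$ let $\Delta_f$ stand for either $U_f-S_f$ or $T_{f,w}$. It is linear in $f$ and tends to $0$ in $L^1(Q)$. By \eqref{U} it suffices to bound $\Delta_g$.

Let $Z$ be a compact neighbourhood of the support of $f$, and let $|h|\le\e<1/4$. Define
\begin{align*}
A(h)&=\{a\in(z+L)\cap rZ:\chi(a+h)\ne\chi(a)\},\\
\Sigma(h)&=\{x\in\Sigma\cap Z:\lfloor\bn\cdot(rx-z-h)\rfloor\ne\lfloor\bn\cdot(rx-z)\rfloor\}.
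\end{align*}
For large $r$ we claim that
\be\label{shift}
|\Delta_f(r,z+h)-\Delta_f(r,z)|\le C_f\e+\|f\|_\infty\bigl(2r^{1-d}\#A(h)+\HH(\Sigma(h))\bigr),
\ee
where $C_f$ does not depend on $\e$, $r$ or $z$. Indeed, the weight $f(a/r)$ changes by $O(\e/r)$ in each of the $O(r^d)$ nonzero terms of the lattice sum. An atom that enters or leaves $r\Om$ affects at most two terms. Finally, $\sigma$ changes by at most $\e$ off $\Sigma(h)$ and by at most $1$ on it.

Fix $\delta>0$ and a compact $K\subset\Sigma_f$ with $\HH(\Sigma_f\setminus K)<\delta$. A partition of unity gives a finite decomposition $g=g'+\sum_if_i$ into functions in $C_c^\infty$ with the following properties. The function $g'$ vanishes near $K$, and $|g'|\le|g|$. Each $f_i$ is supported in an open ball in which $\Om$ coincides with a half-space $\{m\cdot x\le t\}$, with $m\in L$ primitive.

Take $f=f_i$, with $Z$ inside this ball, and let $\e<1/(2|m|)$. For $a\in rZ$ and large $r$, we have $\chi(a+h)=1$ exactly when
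\[
m\cdot(a-z)\le\lfloor rt-m\cdot(z+h)\rfloor.
\]
The right side is constant on one of the two half-balls $\{|h|\le\e,\ \pm m\cdot h\ge0\}$. For $h$ in that half-ball, $A(h)$ and $\Sigma(h)$ are empty. Averaging \eqref{shift} over it yields
\[
|\Delta_f(r,z)|\le C_f\e+C_d\e^{-d}\|\Delta_f(r,\cdot)\|_{L^1(Q)}.
\]
As $\e$ may be arbitrarily small, $\Delta_{f_i}\to0$ uniformly in $z$.

Now take $f=g'$, with $Z$ disjoint from $K$, and let $5\e\le\e_0$. Points of $A(h)$ lie within $\e$ of $r\po$, and $\theta(n,rx-z)\le\e$ on $\Sigma(h)$. Average \eqref{shift} over $|h|\le\e$ and apply Lemma \ref{near} with $O=\RR^d\setminus K$. This gives
\[
|\Delta_{g'}(r,z)|\le C_{g'}\e+C_d\|g\|_\infty\bigl(\e(1+P)+\delta+\rho_{\e_0}(r,z)\bigr)+o(1).
\]
Let $\e\to0$, and then $\delta\to0$.
\end{proof}

We can now prove the main result.

\begin{proposition}\label{thm}
Assume {\rm(H1)} or {\rm(H2)}, and define $\Rem$ by \eqref{main}.
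\begin{enumerate}
\item[(i)] For every bounded Borel set $\Om$ of finite perimeter,
\[
\lim_{r\to\infty}\int_Q|\Rem(r,z)|\,dz=0.
\]
\item[(ii)] If $\Om$ is regular, then for every $\e>0$,
\[
|\Rem(r,z)|\le C\rho_\e(r,z)+o(1)\quad\text{as $r\to\infty$, uniformly in $z$},
\]
where $C=C_d\sum_wM_w$ does not depend on $\e$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{apriori}, the terms of \eqref{split} with $|w|>\ell$ contribute at most $(b+P)\sum_{|w|>\ell}|w|M_w$. As $\ell\to\infty$ this tends to zero in $L^1(Q)$, uniformly in $r$, by \eqref{bmean}. For regular $\Om$ it tends to zero uniformly in $r$ and $z$. To the finitely many other terms apply Lemma \ref{L1} for (i), and Lemma \ref{point} for (ii).
\end{proof}

\begin{proposition}\label{cor}
Let $\Om$ be regular, and assume {\rm(H1)} or {\rm(H2)}.
\begin{enumerate}
\item[(i)] If $\HH(\Sigma_s)=0$, then $\Rem(r,z)\to0$ as $r\to\infty$, uniformly in $z$. This applies to every convex body. It also applies if, outside a closed $\HH$-null set, $\po$ is a real analytic hypersurface with $\Om$ locally on one side.
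\item[(ii)] If $x\cdot n\ne0$ almost everywhere on $\Sigma_s$, then for every $z$,
\[
\lim_{t\to\infty}\frac1t\int_t^{2t}|\Rem(r,z)|\,dr=0.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
In (i) we have $\rho_\e=0$. If $\Om$ is convex, the points with Miller normal $m$ lie in the face on which $m\cdot x$ is maximal. Either this face is $\HH$-null, or it is a facet whose relative interior lies in $\Sigma_f$. On a connected analytic hypersurface, a normal attained on a set of positive area is constant. There are countably many $m$, so $\HH(\Sigma_s)=0$ in both cases.

For (ii), let $\bn\cdot x\ne0$. The proportion of $r\in[t,2t]$ with $\theta(n,rx-z)\le\e$ tends to $\min(1,2\e|\bn|)$. So the mean of $\rho_\e$ over $[t,2t]$ tends to $\int_{\Sigma_s}\min(1,2\e|\bn|)\,ds$, and this tends to $0$ with $\e$.
\end{proof}

\section{Recovering the Continuous Density}\label{sec5}

The function $\gamma_\circ(F,\cdot)$ is Lipschitz, while the sawtooth term is not continuous in $n$. One way to remove that term, following \cite[Section 5]{R1}, is to integrate the bulk energy over a region that has the same atoms and the correct mass. We use $\Lambda+Q$, whose volume is exactly $N$. Unlike the region in \cite{R1} it need not be convex, and the surface integral stays on the original boundary.

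\begin{proposition}\label{mass}
For large $r$ define $\Rem'$ by
\[
E(r,z)=\int_{\Lambda+Q}W(\nabla y_r)\,dx+r^{d-1}\int_\ro\gamma_\circ(\nabla y,n)\,ds+r^{d-1}\Rem'(r,z).
\]
Propositions \ref{thm} and \ref{cor} hold with $\Rem'$ in place of $\Rem$.
\end{proposition}

\begin{proof}
We have $\Rem'=\Rem-V_{g_0}$, so the same proofs apply with one term omitted.
\end{proof}

For affine $y$ the bulk term here is $W(F)N$, which is the normalization of Theil \cite{Theil}.

We next determine when the sawtooth term can be dropped with no change to the bulk term. For primitive $m\in L$ let $\Sigma^m=\{x\in\Sigma:\bn(x)=m\}$. Let $\mu_m$ be the image of surface measure on $\Sigma^m$ under $x\mapsto m\cdot x$. A measure on $\RR$ is a \emph{Rajchman measure} if its Fourier transform vanishes at infinity.

\begin{proposition}\label{raj}
Let $\Om$ be regular and let $\ph$ be as in {\rm(H2)}. Suppose $W$ is not constant on $\{\det F>0\}$. The following are equivalent.
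\begin{enumerate}
\item[(i)] For every $y$ as in {\rm(H2)}, uniformly in $z$ as $r\to\infty$,
\[
E(r,z)=r^d\int_\Om W(\nabla y)\,dx+r^{d-1}\int_\ro\gamma_\circ(\nabla y,n)\,ds+o(r^{d-1}).
\]
\item[(ii)] Every $\mu_m$ is a Rajchman measure.
\end{enumerate}
For a convex body, these conditions hold exactly when no facet has a rational normal.
\end{proposition}

\begin{proof}
Assume (ii), and let $f$ be a bounded Borel function on $\Sigma^m$. The image of $f\,ds$ has a density in $L^1(\mu_m)$, and this density can be approximated by trigonometric polynomials. Hence $\int_{\Sigma^m}f\,\ex(tm\cdot x)\,ds\to0$ as $|t|\to\infty$. Any Riemann integrable function $\psi$ of period $1$ lies between trigonometric polynomials with nearly equal means. It follows that, uniformly in $z$,
\[
\int_{\Sigma^m}f\,\psi(m\cdot(rx-z))\,ds\to\int_{\Sigma^m}f\,ds\int_0^1\psi\,dt.
\]
Summing over $m$ by dominated convergence, we get $S_{g_0}\to0$ uniformly, and
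\[
\limsup_{r\to\infty}\ \sup_z\rho_\e(r,z)\le\int_\Sigma\min(1,2\e|\bn|)\,ds.
\]
The last integral tends to $0$ with $\e$, so (i) follows from Proposition \ref{thm}(ii).

Assume (i) and fix $m$. Let $\mathcal V$ be the set of $f\in L^1(\ro)$ such that
\[
\int_{\Sigma^m\cup\Sigma^{-m}}(m\cdot n)f\,\ex(-rm\cdot x)\,ds\to0\quad\text{as }r\to\infty.
\]
It is a closed linear subspace. By (i) and Proposition \ref{thm}(i), $S_{g_0}\to0$ in $L^1(Q)$. Formula \eqref{Shat} then shows that $W(\nabla y)\in\mathcal V$ for every admissible $y$.

The function $W$ is $C^1$ on the connected set $\{\det F>0\}$, so $DW(F)\ne0$ for some $F$. Choose a vector $p$ with $q=DW(F)^Tp\ne0$. For $v\in C_c^\infty(\RR^d)$ and small $t$, the map $x\mapsto Fx+tv(x)p$, cut off far from $\Om$, is admissible. Differentiating at $t=0$ gives $q\cdot\nabla v\in\mathcal V$. Every smooth function has this form near $\Om$, so $\mathcal V=L^1(\ro)$. Taking $f=1_{\Sigma^m}$ proves (ii).

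For a convex body, $\mu_m$ is a point mass whose weight is the area of the face with normal $m$.
\end{proof}

\section{Sharpness of the Hypotheses}\label{sec6}

The resonant area cannot be omitted from Proposition \ref{thm}(ii), however smooth the boundary is. The reason is that the boundary may touch a lattice plane along a Cantor set of positive measure. Bonds lying in that plane can then be broken in large numbers, although they do not contribute to $\gamma_\circ$.

\begin{proposition}\label{smooth}
Let $d=2$, $z=0$ and $y(x)=x$. Let $\ph(1)=-1$ and $\ph(t)=0$ for $t\ge\sqrt2$. There are a compact region $\Om$ with $C^\infty$ boundary and $x\cdot n>0$, and integers $k_l\to\infty$, such that
\[
\liminf_{l\to\infty}\Rem(k_l,0)>2/5,\qquad\liminf_{l\to\infty}\Rem'(k_l,0)>2/5.
\]
Moreover, $(E-WN)/r$ has no limit as $r\to\infty$.
\end{proposition}

\begin{proof}
Here $W=-2$, $\gamma_\circ=\frac12(|n_1|+|n_2|)$ and $E=-2N+J/2$. Put $\delta=1/100$. Choose odd primes $k_l$ with $k_1+\dots+k_{l-1}\le\delta k_l$. Let $G_l$ be the union of the open intervals of length $\eta_l$ centred at $j/k_l$, for odd $j$ with $0<j<k_l$. Take the $\eta_l>0$ so small that $\sum_lk_l\eta_l<\delta$, that $G_l\subset(0,1)$, and that $G_l$ contains no point of $\bigcup_{i\le l}k_i^{-1}\ZZ$ other than its centres. Then $G=\bigcup_lG_l$ is open and $|G|<\delta$. Choose $f\in C^\infty(\RR)$ with $f\ge0$, $\{f>0\}=G$ and $|f'|\le\delta$.

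Let $\Om^0$ be a $C^\infty$ convex body with $[-2,2]\times[-1,1]\subset\Om^0\subset\{x_2\le1\}$, and put
\[
\Om=\Om^0\setminus\{x:0<x_1<1,\ x_2>1-f(x_1)\}.
\]
This region has $C^\infty$ boundary, and $x\cdot n>0$ on it. A superscript $0$ will mark quantities belonging to $\Om^0$.

Let $r=k=k_l$. In passing from $k\Om^0$ to $k\Om$, the column $x_1=j$ loses its top $h_j=\lceil kf(j/k)\rceil$ atoms. Hence
\[
N=N^0-\sum_jh_j,\qquad J=J^0+\sum_j|h_{j+1}-h_j|.
\]
For odd $j\in(0,k)$ we have $h_j\ge1$. For even $j$ we have $h_j=0$ unless $j/k\in G_i$ for some $i<l$. There are at most $\sum_{i<l}k_i(\eta_ik+1)\le2\delta k$ such exceptions. Thus $J-J^0\ge(1-4\delta)k-2$. The integral of $\gamma_\circ$ increases by $\frac12\int|f'|\le\delta/2$, and $\Rem'\to0$ for $\Om^0$ by Proposition \ref{mass}. Therefore
\[
\Rem'(k,0)=\frac{J}{2k}-\int_\po\gamma_\circ\,ds\ge\frac12-\frac52\delta-o(1).
\]
Next, $\sum_jh_j\ge k\sum_jf(j/k)\ge k^2\int f-\delta k$. The two boundaries and their normals agree except over $G$, so $|S_1-S_1^0|\le2\delta$. Since $V_1^0\to0$ by Lemma \ref{point}, we get $V_1\le3\delta+o(1)$. Hence
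\[
\Rem(k,0)=\Rem'(k,0)-2V_1(k,0)\ge\frac12-\frac{17}2\delta-o(1).
\]
Finally, Propositions \ref{cor}(ii) and \ref{mass} provide another sequence of dilations along which $\Rem'\to0$. So $(E-WN)/r=\int_\po\gamma_\circ\,ds+\Rem'$ has no limit.
\end{proof}

The next example shows that $o(t)$ cannot be replaced by $O(t)$ in \eqref{osc}.

\begin{proposition}\label{half}
Let $\Om=[0,1]^d$. There are a smooth potential of finite range and a bi-Lipschitz deformation of class $C^{1,1/2}$ with $\limsup_{k\to\infty}\Rem(4^k,0)<0$.
\end{proposition}

\begin{proof}
Let $\ph$ be smooth, with $\ph(t)=(t-1)^2$ for $t\le1.1$ and $\ph(t)=0$ for $t\ge1.2$. Put
\[
y(x)=x+u(x_1)e_1,\qquad u(t)=\lambda\sum_{l\ge1}8^{-l}\sin(2\pi4^lt),\qquad\lambda=1/100.
\]
Then $|u'|<1/10$, and $u'$ is a Weierstrass function of class $C^{0,1/2}$. Only the bonds $\pm e_1$ carry energy, so $W(\nabla y)=u'(x_1)^2$ and $\gamma_\circ=-\frac12|n_1|W$. For integer $r$ and $z=0$ we have $\sigma=\frac12$ on every facet. With $I=\int_0^1u'^2dt$, the two main terms of \eqref{main} add up to $(r^d+(d-1)r^{d-1})I$.

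Let $r=4^k$. The terms of $u$ with $l\ge k$ vanish on $r^{-1}\ZZ$. Let $v$ be the sum of the other terms. By Jensen's inequality and orthogonality,
\begin{align*}
E(r,0)&=(r+1)^{d-1}\sum_{j=0}^{r-1}r^2\Bigl[v\Bigl(\frac{j+1}r\Bigr)-v\Bigl(\frac jr\Bigr)\Bigr]^2\\
&\le(r+1)^{d-1}\,r\int_0^1v'^2dt\le(r+1)^{d-1}(rI-2\pi^2\lambda^2).
\end{align*}
Hence $\Rem(r,0)\le-2\pi^2\lambda^2+o(1)$.
\end{proof}

We turn last to the potential. The moment condition in (H1) cannot be weakened. Without it a term larger than $r^{d-1}$ may appear, but the dependence on $z$ is still given by the sawtooth. For $y(x)=Fx$ the cell average of the energy \cite{R2} is
\[
\bar E(r)=\int_QE(r,z)\,dz=\frac{r^d}2\sum_w\ph(|Fw|)\,|\Om\cap(\Om-w/r)|.
\]

\begin{proposition}\label{slow}
Let $y(x)=Fx$ with $F$ invertible, and assume only that $\sum_w|\ph(|Fw|)|<\infty$.
\begin{enumerate}
\item[(i)] Propositions \ref{thm} and \ref{cor} hold for $\Rem''=r^{1-d}(E-\bar E)-W(F)S_1$ in place of $\Rem$.
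\item[(ii)] Suppose $\Om$ is regular, $|\Om|>0$, $\ph\le0$ and $\sum_w|w||\ph(|Fw|)|=\infty$. Then $r^{1-d}(E-r^d|\Om|W(F))\to\infty$.
\item[(iii)] Suppose $\ph(t)=-t^{-d-p}$ with $0<p<1$, and put $\mathcal K(\xi)=|F\xi|^{-d-p}$. Then
\[
\bar E=r^d|\Om|W(F)+\frac{r^{d-p}}2\int_\Om\int_{\RR^d\setminus\Om}\mathcal K(x'-x)\,dx'dx+r^{d-1}\int_\ro\gamma_p\,ds+o(r^{d-1}),
\]
where, with $\ell$ running through the integers,
\[
\gamma_p(F,n)=\frac14\lim_{\ell\to\infty}\Bigl(\sum_{0<|w|_\infty\le\ell}|w\cdot n|\mathcal K(w)-\int_{|\xi|_\infty\le\ell+1/2}|\xi\cdot n|\mathcal K(\xi)\,d\xi\Bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\Rem''=\frac12\sum_w\ph(|Fw|)Y_w$, where
\[
Y_w=r^{1-d}\int[X(x)X(x+w)-\chi(x)\chi(x+w)]\,dx-S_1.
\]
Clearly $|Y_w|\le2b+P$ for all $w$. By \eqref{pq},
\[
Y_w=V_1-\tfrac12T_{1,w}+\tfrac12\int_QT_{1,w}\,dz.
\]
Part (i) now follows from Lemmas \ref{L1} and \ref{point}, as in the proof of Proposition \ref{thm}.

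Put $\Gamma_r(\xi)=r|\Om\setminus(\Om-\xi/r)|$, so that
\[
\bar E=r^d|\Om|W(F)-\tfrac12r^{d-1}\sum_w\ph(|Fw|)\Gamma_r(w).
\]
By \eqref{bv}, $\Gamma_r$ is Lipschitz with constant at most $P$, and $\Gamma_r(0)=0$. By \eqref{bv} and lower semicontinuity of total variation, $\Gamma_r(\xi)\to\Gamma(\xi)=\frac12\int_\ro|\xi\cdot n|\,ds$; see also \cite{Gal}. If $|\Om|>0$, then $\Gamma$ is a norm, again by \eqref{bv}. Since $r^{1-d}(E-\bar E)$ is bounded for regular $\Om$, Fatou's lemma gives (ii).

For (iii), scaling shows that $\int\mathcal K\Gamma_r\,d\xi$ equals $r^{1-p}$ times the double integral in the statement. Furthermore,
\[
\sum_w(\mathcal K\Gamma_r)(w)-\int\mathcal K\Gamma_r\,d\xi=\sum_w\Bigl[(\mathcal K\Gamma_r)(w)-\int_{w+Q}\mathcal K\Gamma_r\,d\xi\Bigr]-\int_Q\mathcal K\Gamma_r\,d\xi.
\]
The bracket is at most $C|w|^{-d-p}$ in absolute value, uniformly in $r$. On $Q$ we have $\mathcal K\Gamma_r\le C|\xi|^{1-d-p}$, which is integrable. By dominated convergence the right side tends to the same expression with $\Gamma$ in place of $\Gamma_r$. By Fubini's theorem, that expression equals $2\int_\ro\gamma_p\,ds$.
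\end{proof}

\begin{remark}
At a resonance, Proposition \ref{thm} bounds the defect but does not evaluate it. Proposition \ref{smooth} shows that the defect can depend on the arrangement of individual atoms in a single lattice plane. We do not claim that the condition $\HH(\Sigma_s)=0$ is necessary for $\Rem\to0$, and potentials with infinite first moment have been treated only for affine deformations.
\end{remark}

\end{document}
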